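\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{S}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\FPos}{\mathsf{FPos}}
\newcommand{\pr}{\rightrightarrows}
\newcommand{\td}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\sy}[1]{\mathsf{#1}}

\title{Confluence of left-linear rewrite systems with safely closed critical
  pairs by bounding the height of top-down reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Huet proved that a left-linear term rewriting system is confluent when the
  inner reduct of every critical pair rewrites to the outer reduct in one
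  parallel step. L\'evy asked whether the same holds when the step goes in the
  opposite direction, and whether it holds when a single step goes in either
  direction (RTA open problem~13). We prove that both answers are positive when
  the closing steps are \emph{safe}. Safety is a decidable condition on a step,
  and it does not restrict duplication, erasure or termination. The theorem
  strictly contains the upside-parallel-closed and outside-closed theorems of
  Oyamaguchi and Ohta, and it extends to the commutation of two systems.

  The proof shows that crossing a parallel step increases the height of a
  top-down reduction by at most one. We do not settle L\'evy's questions without
  the safety condition. We describe the critical pair that any counterexample to
  the reverse-direction question must contain, and we show that the height bound
  can fail when such a pair is present.
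\end{abstract}

\tableofcontents

\section*{Extended abstract}
When two left-hand sides overlap, their most general overlap has an \emph{inner}
reduct and an \emph{outer} reduct. For a non-terminating system it is not enough
that the two be joinable, and confluence criteria prescribe how they must be
joined. The classical prescription is one parallel step from the inner reduct to
the outer one. We study its mirror image.

The difficulty is that one outer redex can overlap several inner redexes. The
outer reduct catches up with any one of the inner steps in one parallel step,
but it may need two to catch up with all of them. A parallel step therefore does
not remain a parallel step when it is projected over another step.

We replace parallel steps by \emph{top-down reductions}, which rewrite at the
root for a while and then treat each argument in the same way, never to return.
The height of such a reduction is the largest number of root steps along a
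branch of this recursion. Parallel steps are the top-down reductions of height
at most one.

The proof balances two facts. When the top-down reduction supplies the inner
steps of an overlap, the closing steps of the different critical pairs can be
assembled into a top-down reduction that is higher by at most one. When it
supplies the outer step, that step is used up and the height drops by one. The
drop pays for the increase, and an induction on height goes through.

Safety is needed at one point. A closing step must not be required to prepare a
redex above it, because a top-down reduction cannot move upwards. For
reverse-direction closings this has to be assumed only inside the contractum of
the inner step. Everywhere else the other critical pairs provide a way round.

\section{Introduction}
\subsection{The background}
Write a critical peak as $s \leftarrow_p u \to_\eps t$. The inner step takes
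place at position $p$ and gives $s$. The outer step takes place at the root and
gives $t$. The peak is an \emph{overlay} if $p=\eps$, and \emph{proper}
otherwise. We write $\pr$ for a parallel step and $\to^=$ for at most one step.

A terminating system is confluent if $s$ and $t$ are always
joinable~\cite{KB70}. Huet showed that, for left-linear systems, termination can
be dropped if $s\pr t$ always holds~\cite{Hue80}. Toyama relaxed the condition
on overlays and extended the result to commutation~\cite{Toy88}. Van Oostrom
replaced the parallel step by a development~\cite{vO97}. All three results close
proper peaks from $s$ to $t$. We call this the \emph{forward} direction, and the
other the \emph{reverse} direction.

\subsection{The problem}
\label{sec:problem}
Problem~13 of the RTA list~\cite{DJK91}, due to L\'evy, asks whether a
left-linear system is confluent under each of the following hypotheses.
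\begin{enumerate}[label=\textbf{Q\arabic*}]
\item \label{Q1} Every critical peak satisfies $t\pr s$. We call such a system
  \emph{reverse parallel closed}.
\item \label{Q2} Every critical peak satisfies $t\to^= s$.
\item \label{Q3} Every critical peak satisfies $t\to^= s$ or $s\to^= t$.
\end{enumerate}
The closest earlier results are those of Oyamaguchi and Ohta~\cite{OO97,OO04},
who restrict the positions of the closing steps. They proved confluence for two
classes of left-linear systems.
\begin{itemize}
\item \emph{Upside-parallel-closed} systems, where every critical peak has a
  step $t\pr s$ whose positions $w$ all satisfy $|w|\le|p|$. A forward root step
  $s\to_\eps t$ may be used instead.
\item \emph{Outside-closed} systems, where every critical peak has $t=s$ or a
  single step $t\to s$ at a position that is not strictly below $p$.
\end{itemize}
The first class allows many redexes but bounds their depth. The second allows
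any depth but only one redex. Neither allows a closing step strictly below $p$,
or a forward step below the root.

\subsection{The setting}
We work with first-order term rewriting. Signatures and sets of rules may be
infinite. Left-hand sides are linear. Right-hand sides may duplicate or erase
variables, and may be variables. Beyond elementary facts about overlaps, which
are recalled in Section~\ref{sec:prelim}, the proofs use no earlier results.

\subsection{The contributions}
\begin{enumerate}[label=\textbf{C\arabic*}]
\item \textbf{Safely closed systems.} We define a class of systems that contains
  both classes above. We give a member to which the results of
  \cite{Hue80,Toy88,Gra96,vO97,Oku98,OO97,OO04} do not apply
  (Section~\ref{sec:safe}).
\item \textbf{Assembly of closing steps.} We show that the reverse closings of
  all the overlaps with one outer redex combine into one top-down reduction
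  (Section~\ref{sec:topdown}).
\item \textbf{Commutation and confluence.} We prove that safely closed systems
  are confluent, as an instance of a commutation theorem
  (Section~\ref{sec:proof}). In particular, \ref{Q1} has a positive answer
  whenever each proper peak can be closed without contracting strictly below its
  overlap position. No side condition is needed on overlays.
\item \textbf{The remaining case.} Our answer to L\'evy's problem is partial. We
  describe what a counterexample to \ref{Q1} or \ref{Q2} must contain
  (Corollary~\ref{cor:shape}), and prove that our main estimate does not extend
  to all reverse parallel closed systems (Section~\ref{sec:limit}).
\end{enumerate}

\section{Technical preliminaries}
\label{sec:prelim}
We follow the terminology of~\cite{BN98}. The positions of a term $u$ form the
set $\Pos(u)$, and its non-variable positions form the set $\FPos(u)$. We write
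$p\le q$ when $p$ is a prefix of $q$, and $p\parallel q$ when neither is a prefix
of the other. In a rule $l\to r$ the term $l$ is not a variable and contains all
the variables of $r$. A step at the root is written $\to_\eps$.

A \emph{parallel step} $a\pr^W b$ contracts one redex at each position of a
possibly empty set $W$ of pairwise parallel positions. Its \emph{contracta} are
the terms $b|_w$ with $w\in W$. It can be instantiated to $a\theta\pr^W b\theta$.
A subscript names the system when necessary. Two systems $\R$ and $\T$
\emph{commute} if $u\to_\R^*a$ and $u\to_\T^*b$ always imply $a\to_\T^*v$ and
$b\to_\R^*v$ for some $v$. A system is \emph{confluent} if it commutes with
itself.

Take an outer rule $l\to r$ and an inner rule $l'\to r'$, renamed apart. Let
$p\in\FPos(l)$, and let $\mu$ be a most general unifier of $l|_p$ and $l'$ that
involves only the variables of these two terms. The resulting \emph{critical
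  peak} is $s\leftarrow_p u\to_\eps t$, where
\[
  u=l\mu,\qquad s=u[r'\mu]_p,\qquad t=r\mu .
\]
We include the trivial overlay of a rule with itself. Exchanging the rules of an
overlay exchanges $s$ and $t$, up to renaming.

We use four elementary facts.
\begin{enumerate}[label=(\textsc{f}$_{\arabic*}$)]
\item \label{F:restrict} Suppose $a\pr^W b$, $q\in\Pos(b)$, and no proper prefix
  of $q$ is in $W$. Then $q\in\Pos(a)$, and $a|_q\pr b|_q$ at the positions
  $\{w\mid qw\in W\}$. If moreover $q\notin W$, then $a|_q$ and $b|_q$ have the
  same root symbol.
\item \label{F:variable} Suppose $l\to r$ is left-linear, $a\pr^W b$,
  $W\cap\FPos(l)=\emptyset$, and one of $a,b$ is an instance of $l$. Then
  $a=l\sigma$ and $b=l\tau$ for some $\sigma,\tau$, and there is a step
  $r\sigma\pr r\tau$ whose contracta are among those of $a\pr^W b$.
\item \label{F:critical} Suppose a term is rewritten at the root by $l\to r$, and
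  also at a position $p\in\FPos(l)$. Then the two steps form an instance of a
  critical peak with position $p$.
\item \label{F:side} In a critical peak whose outer left-hand side $l$ is linear,
  every position of $s$ that is parallel to $p$ belongs to $\Pos(l)$.
\end{enumerate}
Fact~\ref{F:restrict} is immediate, and \ref{F:critical} is the usual property of
most general unifiers. For \ref{F:variable}, the set $\FPos(l)$ is closed under
prefixes, so $a$ and $b$ agree on it. By linearity both are instances of $l$.
Each position of $W$ lies at or below a variable of $l$, and we repeat its
contraction in every copy of that variable in $r$. For \ref{F:side}, linearity
implies that $\mu$ fixes the variables of $l$ outside $l|_p$, so $s=l[r'\mu]_p$.

\section{Safely closed systems}
\label{sec:safe}
Fix a left-linear system $\R$.

\subsection{Safe steps}
Two terms $a,a'$ \emph{have a common instance} if $a\theta=a'\theta'$ for some
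$\theta,\theta'$, that is, if they unify after being renamed apart.

\begin{defi}
  A term is a \emph{potential redex} if it has a common instance with a
  left-hand side of $\R$. A term is \emph{inert} if it has no common instance
  with any proper non-variable subterm of a left-hand side of $\R$.
\end{defi}
An inert term may itself be a redex. What it cannot do is form part of the
pattern of a redex strictly above it.

\begin{defi}
  A step $a\pr_\R^W b$ is \emph{safe from} a position $p$ if $b|_w$ is inert
  whenever
  \[
    w\in W,\qquad p\le q<w,\qquad b|_q \text{ is a potential redex}.
  \]
  The step is \emph{safe} if it is safe from $\eps$.
\end{defi}
A step that contracts nothing strictly below $p$ is safe from $p$. In
particular, empty steps and root steps are safe. A safe step is safe from every
position.

Safety from $p$ is preserved by instantiation. Indeed, if $b|_q\theta$ is a
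potential redex then so is $b|_q$, and if $b|_w$ is inert then so is
$b|_w\theta$.

\subsection{The provisos}
\begin{defi}
  \label{def:closed}
  The left-linear system $\R$ is \emph{safely closed} if every critical peak
  $s\leftarrow_p u\to_\eps t$ satisfies the relevant proviso below.
  \begin{enumerate}[label=(\textsc{s}$_{\arabic*}$)]
  \item \label{S:overlay} If $p=\eps$, then there is a term $z$ with a step
    $s\pr z$ and a safe step $t\pr z$.
  \item \label{S:proper} If $p\ne\eps$, then there is a step $t\pr s$ that is
    safe from $p$, or there is a safe step $s\to^= t$.
  \end{enumerate}
\end{defi}
Different peaks may use different alternatives of \ref{S:proper}. For a finite
system the provisos are decidable, because there are finitely many peaks and
parallel steps to inspect, and safety is tested by unification.

\subsection{An example}
\label{sec:example}
Let $G=\sy g(\sy e,\sy e)$ and $H=\sy h(G,G)$. The following system $\R_1$ is
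left-linear, duplicating and non-terminating.
\[
\begin{array}{rcl@{\qquad\qquad}rcl}
  \sy e &\to& \sy d
    & \sy g(\sy d,\sy d) &\to& H\\
  \sy c &\to& \sy b
    & \sy f(\sy g(\sy d,\sy d),\sy c) &\to& \sy f(G,\sy b)\\
  \sy c' &\to& \sy c
    & \sy f(x,\sy b) &\to& \sy f(\sy h(x,x),\sy c)\\
  && & \sy k(\sy f(x,\sy b)) &\to& \sy k(\sy f(\sy h(x,x),\sy c'))
\end{array}
\]
It has three non-trivial critical peaks, and each has a closing $t\pr^W s$.
\[
\begin{array}{cllc}
  \hline
  p & \text{outer reduct } t & \text{inner reduct } s & W\\
  \hline
  1 & \sy f(G,\sy b) & \sy f(H,\sy c) & \{\eps\}\\
  2 & \sy f(G,\sy b) & \sy f(\sy g(\sy d,\sy d),\sy b) & \{1.1,\ 1.2\}\\
  1 & \sy k(\sy f(\sy h(x,x),\sy c')) & \sy k(\sy f(\sy h(x,x),\sy c)) & \{1.2\}\\
  \hline
\end{array}
\]
The first two closings contract nothing strictly below $p$. The third is safe
from $p$ because $\sy f(\sy h(x,x),\sy c)$ is not a potential redex. Hence $\R_1$
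is safely closed.

The second peak can only be closed by two contractions at depth two, so $\R_1$
is neither upside-parallel-closed nor outside-closed. In the first peak $s$ does
not reduce to $t$ at all, because the first argument of $\sy f$ stays headed by
$\sy h$. Thus the criteria of \cite{Hue80,Toy88,vO97} do not apply.

Now contract both inner redexes at once:
\[
  \sy f(H,\sy b)\ \leftleftarrows\ \sy f(\sy g(\sy d,\sy d),\sy c)
  \ \to_\eps\ \sy f(G,\sy b).
\]
The criteria of \cite{Gra96,Oku98} both imply that some reduct of the left-hand
term is reached from the right-hand term by one development. Call $\sy f(A,B)$
\emph{advanced} if $A$ is headed by $\sy h$, and either $B=\sy b$ or both
arguments of $A$ are headed by $\sy h$. No left-hand side is headed by $\sy h$, so
inspection of the rules shows that reducts of advanced terms are advanced. The
term $\sy f(H,\sy b)$ is advanced. A development of $\sy f(G,\sy b)$ gives
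$\sy f(G',\sy b)$ or $\sy f(\sy h(G',G'),\sy c)$ with $G'$ headed by $\sy g$, and
neither is advanced. Hence these two criteria do not apply either.

\section{Top-down reductions}
\label{sec:topdown}
All steps in this section are steps of the left-linear system $\R$.

\subsection{Definition and height}
The \emph{top-down} relation $\td$ is defined by three inference rules.
\[
  \textsc{var}\ \frac{}{x\td x}
  \qquad
  \textsc{arg}\ \frac{u_1\td a_1\quad\cdots\quad u_m\td a_m}
                     {f(u_1,\dots,u_m)\td f(a_1,\dots,a_m)}
  \qquad
  \textsc{root}\ \frac{u'\td a}{u\td a}\ \ (u\to_\eps u')
\]
The \emph{size} $|D|$ of a derivation $D$ is its number of inferences. Its
\emph{height} is the largest number of \textsc{root} inferences on one branch. We
write $u\td_n a$ if $u\td a$ has a derivation of height at most $n$. Thus $\td_0$
is the identity and $\td_1$ is $\pr$. Moreover $u\td a$ implies $u\to^*a$.

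Let $D$ derive $u\td a$. We say that $D$ \emph{descends to} $\eps$, and that it
descends to $iq$ if it ends in \textsc{arg} and the derivation of its $i$-th
premise descends to $q$. If $D$ descends to $q$, it contains a derivation $D|_q$
of $u|_q\td a|_q$. If in addition $D|_q$ ends in \textsc{root}, we say that $D$
\emph{fires at} $q$. Three observations follow from the definitions.
\begin{enumerate}[label=(\textsc{d}$_{\arabic*}$)]
\item \label{D:anti} The positions at which $D$ fires are pairwise parallel, and
  $u$ has a redex at each of them.
\item \label{D:stop} If $w\in\Pos(u)$ and $D$ does not descend to $w$, then $D$
  fires at some $q<w$.
\item \label{D:remove} Suppose $D$ fires at $p$. Let $u_p$ be the whole term $u$
  after the step at $p$ made by the last inference of $D|_p$. Deleting that
  inference, and updating the terms below it in the derivation, gives a
  derivation $D-p$ of $u_p\td a$. It is smaller than $D$, is no higher than $D$,
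  and descends to $p$.
\end{enumerate}

\subsection{Prefixing a parallel step}
A parallel step followed by a top-down reduction need not be top-down. The next
lemma gives a sufficient condition.

\begin{lem}
  \label{lem:prefix}
  Let $b\pr^W u$, and let $D$ be a derivation of $u\td a$ of height at most $n$.
  Suppose that, for every $w\in W$, either $D$ descends to $w$ or $u|_w$ is inert.
  Then $b\td_{n+1}a$.
\end{lem}
\begin{proof}
  We use induction on $D$, for all $n$. If $W=\emptyset$ then $b=u$. If
  $W=\{\eps\}$ we add one \textsc{root} inference to $D$. Otherwise $W$ is
  non-empty and does not contain $\eps$. Then $b$ and $u$ have the same function
  symbol at the root, and $D$ does not end in \textsc{var}.

  Suppose $D$ ends in \textsc{arg}. The hypothesis passes to each step
  $b|_i\pr u|_i$ and the corresponding derivation $D|_i$. By induction
  $b|_i\td_{n+1}a|_i$ for all $i$, and we conclude by \textsc{arg}.

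  Suppose $D$ ends in \textsc{root}, with $u=l\tau\to_\eps r\tau\td_{n-1}a$. Then
  $D$ descends to no position of $W$, so all the contracta $u|_w$ are inert. No
  $w\in W$ lies in $\FPos(l)$, for otherwise $u|_w$ would be an instance of the
  proper non-variable subterm $l|_w$. By \ref{F:variable} we have $b=l\sigma$ and
  a step $r\sigma\pr r\tau$ all of whose contracta are inert. Induction gives
  $r\sigma\td_n a$. Since $b\to_\eps r\sigma$, we obtain $b\td_{n+1}a$.
\end{proof}

\begin{cor}
  \label{cor:prefix}
  If $b\pr u$ is safe and $u\td_n a$, then $b\td_{n+1}a$.
\end{cor}
\begin{proof}
  Suppose the derivation does not descend to a contracted position $w$. By
  \ref{D:stop} and \ref{D:anti}, the term $u$ has a redex at some $q<w$. Safety
  then makes $u|_w$ inert, so Lemma~\ref{lem:prefix} applies.
\end{proof}

\subsection{Assembling several closings}
Suppose a top-down reduction fires at several positions in the pattern of one
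outer redex. Each firing position has its own reverse closing, and no single
closing need satisfy Lemma~\ref{lem:prefix}. In Section~\ref{sec:example}, for
instance, the closing for position $2$ creates from below the redex at position
$1$. We therefore choose among the closings separately in different parts of the
term.

\begin{lem}
  \label{lem:assemble}
  Let $u$ be an instance of a term $l$, and let $D$ be a derivation of $u\td a$
  of height at most $n$. Suppose that
  \[
    P=\{p\in\FPos(l)\mid D \text{ fires at } p\}
  \]
  is non-empty. Let $b$ be a term that has, for every $p\in P$, a step
  $b\pr^{W_p}u_p$ such that
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item \label{A:safe} the step is safe from $p$, and
  \item \label{A:side} every $w\in W_p$ with $w\parallel p$ belongs to $\Pos(l)$.
  \end{enumerate}
  Here $u_p$ is as in \textup{\ref{D:remove}}. Then $b\td_{n+1}a$.
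\end{lem}
\begin{proof}
  For a position $q$ put $P_q=\{p\in P\mid q\le p\}$. Call $q$ \emph{open} if
  $P_q\ne\emptyset$ and no $W_p$ with $p\in P_q$ contains a proper prefix of $q$.
  There are finitely many open positions, and $\eps$ is one of them. If $q$ is
  open then $D$ descends to $q$, and \ref{F:restrict} gives a step
  $b|_q\pr u_p|_q$ for every $p\in P_q$.

  We prove that $b|_q\td_{n+1}a|_q$ for every open $q$, by induction from longer
  positions to shorter ones. The lemma is the case $q=\eps$.

  \emph{Case 1: $q\in P$.} By \ref{A:safe}, the step $b|_q\pr u_q|_q$ is safe. By
  \ref{D:remove}, $u_q|_q\td_n a|_q$. Corollary~\ref{cor:prefix} gives the claim.

  \emph{Case 2: $q\notin P$, and $q\in W_p$ for some $p\in P_q$.} Then
  $b|_q\to_\eps u_p|_q$. The derivation $D-p$ descends to $q$, so
  $u_p|_q\td_n a|_q$. One \textsc{root} inference gives the claim.

  \emph{Case 3: $q\notin P$, and $q\notin W_p$ for all $p\in P_q$.} Fix
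  $p_0\in P_q$. Since $q<p_0$, the derivation $D|_q$ ends in \textsc{arg}. Hence
  $a|_q$, $u|_q$ and $u_{p_0}|_q$ have the same root symbol, and by
  \ref{F:restrict} so does $b|_q$. By \textsc{arg}, it suffices to prove
  $b|_{qi}\td_{n+1}a|_{qi}$ for each argument index $i$.

  If $P_{qi}\ne\emptyset$, then $qi$ is open and the induction hypothesis applies.

  Suppose $P_{qi}=\emptyset$. Then $qi\parallel p_0$, so restricting the step for
  $p_0$ gives
  \[
    b|_{qi}\ \pr\ u_{p_0}|_{qi}\ =\ u|_{qi}.
  \]
  Let $w\in W_{p_0}$ with $qi\le w$. We show that $D$ descends to $w$. If it does
  not, then by \ref{D:stop} it fires at some $q'<w$. As $D$ descends to $qi$, we
  have $qi\le q'$. By \ref{A:side}, $w\in\Pos(l)$, so its proper prefix $q'$ is in
  $\FPos(l)$. Thus $q'\in P_{qi}$, a contradiction. Lemma~\ref{lem:prefix}
  therefore applies to the displayed step and $D|_{qi}$, and gives
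  $b|_{qi}\td_{n+1}a|_{qi}$.
\end{proof}

\section{Confluence proof by induction on height}
\label{sec:proof}
\subsection{Statement of commutation and confluence}
Let $\R$ and $\T$ be left-linear systems. Safety and $\td$ continue to refer to
$\R$. We impose three provisos on the critical peaks
$s\leftarrow_p u\to_\eps t$ formed by one rule of each system.
\begin{enumerate}[label=(\textsc{c}$_{\arabic*}$)]
\item \label{C:overlay} If $p=\eps$, with $s$ produced by $\R$ and $t$ by $\T$,
  then there is a term $z$ with a step $s\pr_\T z$ and a safe step $t\pr_\R z$.
\item \label{C:Router} If $p\ne\eps$, the outer rule is in $\R$ and the inner rule
  is in $\T$, then $t\pr_\T s$, or there is a safe step $s\pr_\R t$.
\item \label{C:Souter} If $p\ne\eps$, the outer rule is in $\T$ and the inner rule
  is in $\R$, then there is a step $t\pr_\R s$ that is safe from $p$, or
  $s\to_\T^= t$.
\end{enumerate}

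\begin{prop}[Height bound]
  \label{prop:height}
  Assume \textup{\ref{C:overlay}--\ref{C:Souter}}. If $u\td_n a$ and
  $u\pr_\T b$, then there is a term $v$ with $a\to_\T^*v$ and $b\td_{n+1}v$.
\end{prop}
The proof is in Section~\ref{sec:induction}. We first draw the consequences.

\begin{thm}
  \label{thm:commute}
  Left-linear systems that satisfy \textup{\ref{C:overlay}--\ref{C:Souter}}
  commute.
\end{thm}
\begin{proof}
  Suppose $u\to_\R a$, and $u\to_\T^*b$ in $m$ steps. Then $u\td_1 a$. Applying
  Proposition~\ref{prop:height} once for each $\T$-step gives a term $v$ with
  $a\to_\T^*v$ and $b\td_{m+1}v$, so $b\to_\R^*v$. Thus one $\R$-step can be
  projected over an arbitrary $\T$-reduction. Commutation follows by induction
  on the length of the $\R$-reduction.
\end{proof}

\begin{thm}
  \label{thm:main}
  Every safely closed system is confluent.
\end{thm}
\begin{proof}
  Take $\T=\R$. Proviso \ref{S:overlay} is \ref{C:overlay}. Each alternative of
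  \ref{S:proper} implies both \ref{C:Router} and \ref{C:Souter}.
\end{proof}

\begin{cor}
  \label{cor:levy}
  A left-linear system is confluent in each of the following cases.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item \label{L:a} It is reverse parallel closed, and each proper peak has a
    closing $t\pr s$ that is safe from $p$. This holds in particular if the
    closing contracts nothing strictly below $p$.
  \item \label{L:b} Each critical peak has a step $t\to^= s$ that is safe from
    $p$, or a safe step $s\to^= t$.
  \item \label{L:c} It satisfies the hypothesis of \ref{Q1}, \ref{Q2} or \ref{Q3}
    using only closing rules whose right-hand sides are inert.
  \end{enumerate}
\end{cor}
\begin{proof}
  In \ref{L:a} and \ref{L:b} only \ref{S:overlay} needs checking. In \ref{L:a},
  the overlay with its rules exchanged gives $s\pr t$. We take $z=t$ and the empty
  step from $t$. In \ref{L:b} we take $z=s$ or $z=t$, according to the direction
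  of the closing. In \ref{L:c} all contracta of closing steps are inert, so these
  steps are safe and \ref{L:a} or \ref{L:b} applies.
\end{proof}

Theorem~\ref{thm:main} contains both theorems recalled in
Section~\ref{sec:problem}. Their reverse closings contract nothing strictly below
$p$, and their forward closings are root steps. This gives \ref{S:proper}. Their
overlays are trivial or are closed by a root step, which gives \ref{S:overlay}.
The containment is strict by Section~\ref{sec:example}.

\begin{cor}
  \label{cor:shape}
  A left-linear reverse parallel closed system that is not confluent has a proper
  critical peak $s\leftarrow_p u\to_\eps t$ with all the following properties.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item The outer step changes no symbol at a position strictly above $p$.
  \item The term $t|_p$ has the same root symbol as $s|_p$, and differs from both
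    $s|_p$ and $u|_p$.
  \item For every step $t\pr^W s$ there are $w\in W$ and $p\le q<w$ such that
    $s|_q$ is a potential redex and $s|_w$ is not inert.
  \end{enumerate}
\end{cor}
\begin{proof}
  By Corollary~\ref{cor:levy}\ref{L:a}, some proper peak has no reverse closing
  that is safe from $p$. This is (iii). Take any closing $t\pr^W s$ of that peak.
  The set $W$ contains a position strictly below $p$, so it contains no prefix of
  $p$. By \ref{F:restrict}, $t$ and $s$ have the same symbol at every prefix of
  $p$. This gives (i) and the first part of (ii).

  If $t|_p=s|_p$, we could omit the contractions below $p$. If $t|_p=u|_p$, we
  could replace them by the inner step at $p$. Either change would give a closing
  that is safe from $p$.
\end{proof}

\subsection{Proof of the height bound}
\label{sec:induction}
Let $D$ be a derivation of $u\td a$ of height at most $n$, and let
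$u\pr_\T^V b$. We use lexicographic induction on the triple
\[
  (n,\ |V|,\ |D|).
\]
The provisos are applied to instances of critical peaks. This is justified by
\ref{F:critical} and by the preservation of safety under instantiation.

If $V=\emptyset$ we take $v=a$. So assume $V\ne\emptyset$. Then $u$ is not a
variable, and $D$ ends in \textsc{root} or in \textsc{arg}.

\paragraph{The derivation ends in \textsc{root}.}
Here $n\ge1$, and there is a rule $l\to r$ of $\R$ with
\[
  u=l\sigma\ \to_\eps\ u'=r\sigma\ \td_{n-1}\ a .
\]
\begin{enumerate}
\item \emph{$V\cap\FPos(l)=\emptyset$.} By \ref{F:variable}, $b=l\tau$ and
  $u'\pr_\T r\tau$. The induction hypothesis for $n-1$ gives $v$ with
  $a\to_\T^*v$ and $r\tau\td_n v$. Since $b\to_\eps r\tau$ in $\R$, we have
  $b\td_{n+1}v$.

\item \emph{$V=\{\eps\}$.} By \ref{C:overlay} there is a term $z$ with
  $u'\pr_\T z$ and a safe step $b\pr_\R z$. The induction hypothesis for $n-1$
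  gives $v$ with $a\to_\T^*v$ and $z\td_n v$. Corollary~\ref{cor:prefix} gives
  $b\td_{n+1}v$.

\item \emph{$V$ contains some $p\in\FPos(l)$ with $p\ne\eps$.} Let $b'$ be the
  result of contracting only the $\T$-redex at $p$. Then
  $b'\pr_\T^{V\setminus\{p\}}b$. We first find $v'$ such that
  \[
    a\to_\T^*v' \qquad\text{and}\qquad b'\td_n v'.
  \]
  Proviso \ref{C:Router} leaves two possibilities. If $u'\pr_\T b'$, the induction
  hypothesis for $n-1$ provides $v'$. If there is a safe step $b'\pr_\R u'$,
  Corollary~\ref{cor:prefix} allows us to take $v'=a$.

  Now apply the induction hypothesis to $b'\td_n v'$ and
  $b'\pr_\T^{V\setminus\{p\}}b$. The first component of the triple is unchanged
  and the second is smaller, so the size of the new derivation does not matter.
  We obtain $v$ with $a\to_\T^*v'\to_\T^*v$ and $b\td_{n+1}v$.
\end{enumerate}

\paragraph{The derivation ends in \textsc{arg}.}
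Write $u=f(u|_1,\dots,u|_m)$ and $a=f(a|_1,\dots,a|_m)$.
\begin{enumerate}[resume]
\item \emph{$\eps\notin V$.} Then $b=f(b|_1,\dots,b|_m)$, and each step
  $u|_i\pr_\T b|_i$ contracts at most $|V|$ redexes. Each $D|_i$ is smaller than
  $D$. By induction there are terms $v_i$ with $a|_i\to_\T^*v_i$ and
  $b|_i\td_{n+1}v_i$. We take $v=f(v_1,\dots,v_m)$.
\end{enumerate}
In the remaining cases $V=\{\eps\}$, so $u=l\sigma$ and $b=r\sigma$ for a rule
$l\to r$ of $\T$. Let $P$ be the set of positions in $\FPos(l)$ at which $D$
fires. It does not contain $\eps$. For each $p\in P$, the steps from $u$ to $u_p$
and to $b$ form an instance of a proper critical peak governed by \ref{C:Souter}.
\begin{enumerate}[resume]
\item \emph{$P=\emptyset$.} By \ref{D:stop}, $D$ descends to every position of
  $l$, and it uses \textsc{arg} at every position of $\FPos(l)$. Since $l$ is
  linear, $a=l\tau$ with $x\sigma\td_n x\tau$ for each variable $x$ of $l$. Take
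  $v=r\tau$. Then $a\to_\T v$, and repeated use of \textsc{arg} gives
  $b=r\sigma\td_n r\tau$.

\item \emph{For some $p\in P$ the peak satisfies the second alternative of
    \textup{\ref{C:Souter}}.} Then $u_p\to_\T^= b$. Apply the induction
  hypothesis to this step and to the derivation $D-p$ of $u_p\td a$. The height
  bound is still $n$, the step contracts at most one redex, and the derivation is
  smaller. The resulting term $v$ is as required.

\item \emph{$P\ne\emptyset$, and for every $p\in P$ the peak satisfies the first
    alternative of \textup{\ref{C:Souter}}.} Instantiating the closings gives
  steps $b\pr_\R^{W_p}u_p$, each safe from its position $p$. The set $W_p$
  consists of positions of the inner reduct of the uninstantiated peak. By
  \ref{F:side}, those parallel to $p$ belong to $\Pos(l)$.
  Lemma~\ref{lem:assemble} gives $b\td_{n+1}a$, and we take $v=a$.
\end{enumerate}
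The cases are exhaustive, and Proposition~\ref{prop:height} is proved. \qed

\section{The limit of the method}
\label{sec:limit}
Let $\R_2$ be obtained from $\R_1$ by deleting the rule $\sy c'\to\sy c$, and
replacing $\sy c$ by $\sy j(\sy d)$ and $\sy c'$ by $\sy j(\sy e)$ in the other
rules. The three non-trivial critical peaks are those of
Section~\ref{sec:example} after the same replacement. The first two are closed as
before. The third is closed by
\[
  \sy k(\sy f(\sy h(x,x),\sy j(\sy e)))\ \to\
  \sy k(\sy f(\sy h(x,x),\sy j(\sy d))).
\]
So $\R_2$ is reverse parallel closed. The last step is not safe from $p=1$,
because it creates the redex $\sy j(\sy d)$ from below.

\begin{prop}
  For $\R=\T=\R_2$ the conclusion of Proposition~\ref{prop:height} fails, even if
  $b\td_{n+1}v$ is weakened to $b\td v$.
\end{prop}
\begin{proof}
  Let $u=\sy k(\sy f(\sy g(\sy d,\sy d),\sy j(\sy d)))$. Then
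  \[
    u\ \td_1\ a=\sy k(\sy f(H,\sy b)),
    \qquad
    u\ \to\ \sy k(\sy f(G,\sy b))\ \to\ b=\sy k(\sy f(H,\sy j(\sy e))).
  \]
  Two uses of the weakened conclusion would give a term $v$ with $a\to^*v$ and
  $b\td v$.

  As in Section~\ref{sec:example}, every reduct of $a$ has the form $\sy k(X)$
  with $X$ advanced. The rule for $\sy k$ preserves this form as well. The only
  redexes of $b$ are its occurrences of $\sy e$, and $\sy d$ is a normal form. By
  \ref{D:anti}, a top-down reduction of $b$ can therefore only replace some
  occurrences of $\sy e$ by $\sy d$. The result is
  $\sy k(\sy f(\sy h(G_1,G_2),J))$ with $G_1,G_2$ headed by $\sy g$ and $J$ headed
  by $\sy j$. The argument of $\sy k$ is not advanced, a contradiction.
\end{proof}
The proposition limits the proof method. It does not say that $\R_2$ fails to be
confluent.

\section{Summary and conclusions}
The table compares what each criterion accepts as a closing.
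\begin{center}\small
\begin{tabular}{llll}
  \hline
  Criterion & Reverse closing & Forward closing & Overlays\\
  \hline
  Upside-parallel-closed & parallel, depth $\le|p|$ & root step & root step\\
  Outside-closed & single, not strictly below $p$ & none & root step\\
  Safely closed & parallel, safe from $p$ & single, safe
    & as in \ref{S:overlay}\\
  \hline
\end{tabular}
\end{center}
For \ref{Q1}, overlays and closing steps outside the inner contractum cause no
difficulty, whatever their number and depth. What remains open is the situation
of Corollary~\ref{cor:shape}. There the outer rule preserves the path above the
inner redex and rewrites that redex differently from the inner rule, and the
difference can only be repaired beneath a potential redex. Questions
\ref{Q1}--\ref{Q3} remain open for closings that are not safe.

\section{Related work}
The idea of approaching L\'evy's problem through the positions of the closing
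steps is due to Oyamaguchi and Ohta~\cite{OO97,OO04}. So is the idea of admitting
forward root steps alongside reverse closings. Oyamaguchi and Hirokawa give
another partial answer, based on the subsystem of rules used to close critical
pairs~\cite{OH14}. Such subsystems are studied further in~\cite{HNOO19,SH24}. We
do not claim that Theorem~\ref{thm:main} contains those criteria. Nor does it
replace Huet's theorem, which allows arbitrary forward parallel closings.

The case analysis by kind of overlap, and the removal of overlapping redexes one
at a time, follow Huet~\cite{Hue80}. The formulation for two systems and the
separate treatment of overlays follow Toyama~\cite{Toy88}. Gramlich~\cite{Gra96}
and Okui~\cite{Oku98} handle several overlaps with one redex by imposing
conditions on parallel or simultaneous critical pairs. Lemma~\ref{lem:assemble}
instead derives what is needed from the closings of ordinary critical pairs.

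Relations that perform head steps and then descend into subterms are familiar
from inductive proofs of standardisation for the lambda
calculus~\cite{Plo75,Kas00}. Our relation $\td$ is a first-order relation of the
same kind. We need no standardisation theorem for it, and use only that it
contains single steps and satisfies the height bound. To our knowledge, the
safety condition, Lemma~\ref{lem:assemble} and the height bound are new.

\section{Future work}
A full positive answer to \ref{Q1} along these lines needs a class of reductions
that can return to an outer position after working below it, as
Section~\ref{sec:limit} shows. It also needs a replacement for height on that
class. A search for a counterexample can be confined to systems with a peak as in
Corollary~\ref{cor:shape}. A smaller question is whether the forward alternative
of \ref{S:proper} can be widened from one safe step to a safe parallel step. Our
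proof uses a single step there to keep the second component of the induction
measure from growing.

\end{document}
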